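# EXTENSIONS OF 2D GRAVITY AT ARBITRARY GENUS

Claude

*Autonomous unpublished manuscript*

> Starting from ordinary gravity, I prove that on a compact Riemann surface the Drinfeld–Sokolov gauge of any $sl(2)$ embedding can be imposed globally, and that the set of ways to impose it has the weak homotopy type of the gauge group. This yields the general solution of the Ward identities for the effective action of extended gravity, at every genus and for sources of any size. For a simple Lie algebra, the solutions without singularities are counted by the Verlinde formula.

## 1. Introduction

A $W$ algebra defines a theory of induced gravity in two dimensions, whose effective action $W[T]$ depends on one source for each current. For the algebras attached to $sl(2)$ embeddings, Sevrin$^{1}$ gave this functional to all orders on the plane, building on joint work with Thielemans and Troost$^{2}$ and on the cases of pure and $W_3$ gravity.$^{3}$ It is a WZW action with renormalized coupling $\kappa_c$, evaluated on the gauge transformation that produces the Drinfeld–Sokolov$^{4}$ (DS) connection $f+T$ from the trivial one.

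On a closed surface $f+T$ is generally not pure gauge, and two global questions arise. Can every connection be put in DS form? Are gauge equivalent sources related by $W$ transformations? If the first answer is negative, the sources see only some of the moduli. If the second is negative, the effective action can take unrelated values on Gribov copies. For real third order operators on a circle, the second answer is in fact negative.$^{5}$

The relation between the gravitational Ward identities and Chern–Simons theory is due to H. Verlinde and to Bilal, Fock and Kogan.$^{6}$ De Boer and Goeree$^{7}$ and Zucchini$^{8}$ formulated extended gravity at higher genus and studied its moduli. The closest global result that I know is that of Etingof and Khesin$^{9}$ for the principal embedding in $gl(n)$ on a torus. They classified the $W$ orbits locally and showed that every bundle of degree zero occurs. They left the global classification open, even for $n=2$.

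I answer both questions for every complex Lie group, embedding and genus (Theorem 1). I then show that each solution of the effective Ward identities comes from a unique solution of the WZW Ward identities (Theorem 2). The formula of Ref. 1 is the case without moduli.

Throughout, the effective action is defined by its local Ward identities, with the coupling found in Ref. 1. I do not construct the functional integral over Beltrami differentials.

The proof uses the corrugation idea of Nash and Gromov.$^{10}$ For the principal embedding in $gl(n)$, the DS condition is the non-vanishing of a Wronskian, an open condition of the kind treated by Gromov's theory. In general it also contains nonlinear differential equations. I deal with these by corrugating inside $SL(2)$ only and removing the error with an estimate that is uniform in the scale.

## 2. Gravity on a Riemann Surface

Let $X$ be a compact connected Riemann surface of genus $p$. Fix a conformal metric of constant curvature and a square root of the canonical bundle $K$. I write $D$ for the Levi-Civita derivative and $\nabla:\Gamma(K^j)\to\Gamma(K^{j+1})$ for its $(1,0)$ part. All sections are smooth and complex valued.

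Let $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The source of pure gravity, $T\in\Gamma(K^2)$, defines the operator $\nabla+f+Te$. The infinitesimal gauge transformations preserving this form depend on $\epsilon\in\Gamma(K^{-1})$. The Ward identity for $Z=\exp(-W)$ reads

$$\delta_\epsilon T=-\tfrac12\nabla^3\epsilon+2T\nabla\epsilon+\epsilon\nabla T,\qquad \delta_\epsilon Z=\frac{\ell}{2\pi i}\Big(\int_X\epsilon\,\bar\partial T\Big)Z,\qquad \ell=-\kappa_c. \tag{2.1}$$

Finite gauge transformations act by $g\cdot A={\rm Ad}_gA-(\nabla g)g^{-1}$. Take $u\in\Gamma(K^{-1})$ such that $v=1-\nabla u$ has no zeros and has a logarithm. Put

$$\gamma=\exp(re)\,v^{h/2}\exp(uf),\qquad r=\tfrac12\nabla\log v. \tag{2.2}$$

The three factors, starting from the right, send $f$ to $vf$, then to $f-rh$, and finally to

$$\gamma\cdot f=f+qe,\qquad q=r^2-\nabla r. \tag{2.3}$$

I will need a path of such transformations along which $v$ becomes large everywhere while $u$ stays bounded.

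**Lemma 1.** *For every sufficiently large $\lambda$ there is a path $w_\tau\in\Gamma(K^{-1})$, $0\le\tau\le1$, with*

$$w_1=0,\qquad |\tau-\nabla w_\tau|\ge\tfrac12,\qquad |D^kw_\tau|\le C_k\lambda^{k-1}\quad(k\geq0). \tag{2.4}$$

*The constants are independent of $\lambda$ and $\tau$. The path is piecewise smooth after reparametrization.*

*Proof.* Cover $X$ by coordinate discs $V_1,\dots,V_m$, and let $x_a$ be the real part of the coordinate on $V_a$. Choose real smooth functions $\chi_a$, compactly supported in $V_a$, with $\sum\chi_a^2=1$. Let $\beta$ be a smooth odd function with $\beta(t)^2=2(1-\exp(-t^2))$. For $\tau=\exp(-s^2)\in[\frac14,1]$ set

$$\Omega=\prod_{a=1}^m\big(1+i\beta(s\chi_a)\cos(\lambda\nu^ax_a)\big)^2 ,$$

where $\nu$ is a constant fixed below. Clearly $|\Omega|\ge1$. Expanding the cosines gives

$$\Omega=\sum_{n\in\{-2,\dots,2\}^m}c_n\exp(i\lambda\phi_n),\qquad \phi_n=\sum_an_a\nu^ax_a .$$

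The $c_n$ are smooth in $s$ and on $X$, and do not depend on $\lambda$ or $\nu$. For $n\neq0$, $c_n$ is supported in $X_n=\bigcap_{n_a\ne0}{\rm supp}\,\chi_a$. Moreover

$$c_0=\prod_a\big(1-\tfrac12\beta(s\chi_a)^2\big)=\tau .$$

Fix $\nu$ so large that, for each $n\neq0$, the last nonzero term of $d\phi_n$ dominates the others on $X_n$. As $\phi_n$ is real, $\partial\phi_n$ then has no zeros on $X_n$. Define

$$w_\tau=-\sum_{n\neq0}\frac{c_n\exp(i\lambda\phi_n)}{i\lambda\,\partial\phi_n}.$$

This vanishes at $\tau=1$ and obeys the derivative bounds. Also $\tau-\nabla w_\tau=\Omega+O(1/\lambda)$, which has modulus at least $\frac34$ for large $\lambda$. For $\tau\le\frac14$ put $w_\tau=w_{1/4}$. ∎

## 3. Extended Gravity and the Drinfeld–Sokolov Gauge

Let $G$ be any connected complex Lie group whose Lie algebra $\mathfrak g$ contains $e,h,f$. Let $\mathfrak g_j$ be the eigenspaces of $\frac12{\rm ad}\,h$, and let $\mathfrak g^e,\mathfrak g^f$ be the centralizers of $e,f$. The cocharacter $h$ associates to $K^{1/2}$ a $G$ bundle $P$ with ${\rm ad}P=\bigoplus_j\mathfrak g_j\otimes K^j$. This bundle is topologically trivial, since it comes from an $SL(2)$ bundle.

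Write $\mathcal G$ for its gauge group, and put

$$\mathcal A=\bigoplus_j\Gamma(\mathfrak g_j\otimes K^{j+1}),\qquad \mathcal S=\{f+T\in\mathcal A:\ T\text{ takes values in }\mathfrak g^e\}.$$

These spaces carry the $C^\infty$ topology. Each $A\in\mathcal A$ defines an operator $\nabla_A=\nabla+{\rm ad}A$ and a holomorphic structure on $P$ over the conjugate surface $\bar X$. The components of $T$ are the sources of extended gravity. They differ from those of Ref. 1 by the invertible local change of variables given there.

One has $\mathfrak g=\mathfrak g^e\oplus[f,\mathfrak g]=\mathfrak g^f\oplus[e,\mathfrak g]$. Let $\Pi$ be the projection onto $[f,\mathfrak g]$ along $\mathfrak g^e$. Let $\Theta$ be the inverse of ${\rm ad}f:[e,\mathfrak g]\to[f,\mathfrak g]$, extended by zero on $\mathfrak g^e$.

The variation $\nabla_{f+T}\xi$ is tangent to $\mathcal S$ exactly when $\Theta\nabla_{f+T}\xi=0$. In terms of the $\mathfrak g^f$ component $\epsilon$ of $\xi$, the general solution is

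$$\xi_\epsilon=\sum_{n\geq0}\big(-\Theta(\nabla+{\rm ad}T)\big)^n\epsilon,\qquad \delta_\epsilon T=\nabla_{f+T}\,\xi_\epsilon. \tag{3.1}$$

The sum is finite because $\Theta$ raises the degree. These are the usual $W$ transformations. Two sources are *$W$ equivalent* if a piecewise smooth path with $\dot T=\delta_{\epsilon(t)}T$ joins them.

Finally, let

$$\mathcal G_A=\{g\in\mathcal G:\ g\cdot A\in\mathcal S\}$$

be the set of DS gauges for $A$.

**Theorem 1.** *For every $A\in\mathcal A$, the inclusion $\mathcal G_A\subset\mathcal G$ is a weak homotopy equivalence.*

I first show that a connection close to $f$ on a small length scale $1/N$ has a preferred DS gauge. Lemma 1 will then bring any connection into this situation.

Fix a finite atlas of coordinate discs whose coordinates $z$ extend past their closures. For large $N$, use the coordinates $\zeta=Nz$ and the frames $d\zeta^j$. Let $\|\cdot\|_k$ be the largest $C^{k,1/2}$ Hölder norm, in $\zeta$, of the components of a section. These norms depend on $N$. They are submultiplicative up to a constant, and a section $s$ of $K^j$ satisfies

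$$\|s\|_0\le CN^{-j}\big(\sup|s|+N^{-1}\sup|Ds|\big). \tag{3.2}$$

Here and below, constants do not depend on $N$. An operator *gains a derivative* if, for each $k$, it is bounded from $\|\cdot\|_k$ to $\|\cdot\|_{k+1}$ uniformly in $N$.

**Lemma 2.** *There is a $\delta>0$ with the following property. For all large $N$, the set $U_N=\{A\in\mathcal A:\|A-f\|_0<\delta\}$ admits a holomorphic map $\Xi:U_N\to\Gamma({\rm ad}P)$ such that*

$$\exp\Xi(A)\in\mathcal G_A,\qquad \Xi=0\ \text{ on }\ U_N\cap\mathcal S. \tag{3.3}$$

*Proof.* I begin by constructing a right inverse of $\mathcal D=\Pi\nabla_f$ that gains a derivative. It acts on $(1,0)$ forms with values in $[f,\mathfrak g]$.

On these forms $\mathcal D\Theta=1+\Pi\nabla\Theta$, and the last term raises the degree. Hence, for some $d$ depending only on the embedding,

$$L=\Theta\sum_{n=0}^{d}(-\Pi\nabla\Theta)^n$$

satisfies $\mathcal DL=1$. It is a differential operator of order at most $d$ with uniformly bounded coefficients.

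Next choose a partition of unity $\eta_a$ by functions supported in discs of $\zeta$ radius one. Choose cutoffs $\tilde\eta_a$ that equal one on these discs and are supported in the doubled discs. The overlap multiplicity and all $\zeta$ derivatives can be bounded uniformly in $N$. Put

$$Qb=\sum_a\tilde\eta_a\,\Big(\frac1{\pi\bar\zeta}*(\eta_ab)\Big).$$

In each chart $\nabla=\partial_\zeta+\omega$, where $\omega$ and its derivatives are uniformly bounded. By the Hölder estimate for the Cauchy transform, both $Q$ and $\nabla Q-1$ gain a derivative. Therefore $\mathcal DQ=1-E$, where $E$ gains a derivative. The operator

$$R=Q(1+E+\dots+E^{d+1})+LE^{d+2}$$

then satisfies

$$\mathcal DR=1,\qquad \nabla R=1+H, \tag{3.4}$$

and both $R$ and $H$ gain a derivative.

Now write $A=f+a$ and $\psi(t)=(\exp t-1)/t$, so that

$$\exp\xi\cdot A=\exp({\rm ad}\xi)A-\psi({\rm ad}\xi)\nabla\xi .$$

For $\xi=Rb$, the DS condition $\Pi(\exp\xi\cdot A-f)=0$ becomes

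$$b=\Pi a+\mathcal N(Rb,a), \tag{3.5}$$

where

$$\mathcal N(\xi,a)=\Pi\big[(\exp({\rm ad}\xi)-1)a+(\exp({\rm ad}\xi)-1-{\rm ad}\xi)f-(\psi({\rm ad}\xi)-1)\nabla\xi\big].$$

One has $\mathcal N(0,a)=0$, and for arguments of norm at most one,

$$\|\mathcal N(Rb,a)-\mathcal N(Rb',a)\|_0\le C\big(\|a\|_0+\|b\|_0+\|b'\|_0\big)\|b-b'\|_0 .$$

So for a small $\delta$, independent of $N$, the right side of Eq. (3.5) is a contraction of the ball $\|b\|_0\le2\|\Pi\|\delta$. Its fixed point $b(A)$ is a uniform limit of holomorphic iterates, and is therefore holomorphic in $A$. It vanishes when $\Pi a=0$.

It remains to prove smoothness. By Eq. (3.4), the DS condition can also be written

$$\Pi\psi({\rm ad}\xi)\,b=\Pi\big[\exp({\rm ad}\xi)A-f-\psi({\rm ad}\xi)Hb\big].$$

For small $\delta$, the matrix $\Pi\psi({\rm ad}\xi)$ is pointwise invertible on $[f,\mathfrak g]$. If $b(A)$ is holomorphic with values in $C^{k,1/2}$, then $\xi$ and $Hb$ are holomorphic with values in $C^{k+1,1/2}$. By the last equation, so is $b(A)$. Induction on $k$ shows that $\Xi(A)=Rb(A)$ has the stated properties. ∎

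**Lemma 3.** *For every compact $\mathcal C\subset\mathcal A$ there are an arbitrarily large $N$ and a piecewise smooth path $\gamma_t\in\mathcal G$, $0\le t\le1$, with*

$$\gamma_0=1,\qquad \gamma_1\cdot\mathcal C\subset U_N,\qquad \gamma_t\cdot(\mathcal C\cap\mathcal S)\subset U_N\ \text{ for all }t. \tag{3.6}$$

*Proof.* Let $\tau$ decrease from $1$ to $1/\lambda$, and take $u=w_\tau/\tau$ in Eq. (2.2). Then $v=\rho/\tau$ with $\rho=\tau-\nabla w_\tau$. The logarithm of $v$ is defined by continuity from $\tau=1$, where $\gamma=1$.

Put $N=M\lambda$ with $M\geq1$. Equations (2.4) and (3.2) give

$$\|w_\tau\|_0\le CM,\qquad\|\rho^{\,j}\|_0\le C,\qquad\|r\|_0\le CM^{-1},\qquad\|q\|_0\le CM^{-2}$$

for the finitely many degrees $j$ of $\mathfrak g$. The constant is independent of $M$, $\lambda$ and $\tau$.

Write $A\in\mathcal C$ as $f+\sum_ja_j$, with $a_j$ of degree $j$. Then $\|a_j\|_0\le CN^{-j-1}$. By Eq. (2.3), $\gamma\cdot A=f+qe+\sum_j{\rm Ad}_\gamma a_j$, where

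$${\rm Ad}_\gamma a_j=\tau^{-j}\exp(r\,{\rm ad}\,e)\sum_n\frac{w_\tau^{\,n}\rho^{\,j-n}}{n!}({\rm ad}f)^na_j .$$

Consequently

$$\|\gamma\cdot A-f\|_0\le\frac C{M^2}+\frac{C(M)}{\lambda}\sum_{j:\,a_j\neq0}(\lambda\tau)^{-j}. \tag{3.7}$$

If $A\in\mathcal S$, only $j\ge0$ occurs, so each summand is at most one along the whole path. For arbitrary $A$, each summand equals one at the endpoint $\tau=1/\lambda$. Choose first $M$ and then $\lambda$ large. ∎

*Proof of Theorem 1.* Let $Y$ be a closed ball of any dimension, possibly a point. Let $y\mapsto g_y$ be a continuous map $Y\to\mathcal G$ sending $\partial Y$ into $\mathcal G_A$. I must deform it into $\mathcal G_A$ while fixing the boundary.

Apply Lemma 3 to $\mathcal C=\{g_y\cdot A\}$. On $J=(\partial Y\times[0,1])\cup(Y\times\{1\})$, the formula

$$(y,t)\longmapsto\exp\big(\Xi(\gamma_tg_y\cdot A)\big)\,\gamma_t\,g_y \tag{3.8}$$

defines a map into $\mathcal G_A$. The exponent vanishes on $\partial Y\times\{0\}$. Extend it by zero to $Y\times\{0\}$, and then continuously to $Y\times[0,1]$, which is possible because it takes values in a vector space. This extends the map (3.8) to the cylinder, with bottom face $g_y$. The bottom face can be deformed onto $J$ with its boundary fixed. ∎

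When $Y$ is an interval and $g_y$ is smooth, the path (3.8) is piecewise smooth. Along a path $g_t$ in $\mathcal G_A$, the connection $B_t=g_t\cdot A$ stays in $\mathcal S$ and obeys $\dot B_t=-\nabla_{B_t}(\dot g_tg_t^{-1})$. It thus moves by $W$ transformations. Conversely, a path of $W$ transformations integrates pointwise on $X$ to a path of gauge transformations. This gives the geometry of extended gravity.

**Corollary 1.** *The $W$ equivalence classes of sources correspond bijectively to the orbits in $\mathcal A$ of the identity component of $\mathcal G$. If $G$ is simply connected, then for every embedding*

$$\{T\}/W\ =\ \{\text{holomorphic }G\text{ bundles on }\bar X\}/\text{isomorphism}, \tag{3.9}$$

$$\{\text{flat connections with }(1,0)\text{ part in }\mathcal S\}/W\ =\ {\rm Hom}(\pi_1X,G)/G. \tag{3.10}$$

Indeed, a simply connected $G$ is 2-connected. Hence $\mathcal G$ is connected and every $G$ bundle on $X$ is smoothly isomorphic to $P$. For Eq. (3.10), apply Theorem 1 to the $(1,0)$ part of a flat connection.

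The left side of Eq. (3.10) is the classical phase space. Its generalized Beltrami differentials form the $\mathfrak g^f$ component of the $(0,1)$ part. No bound such as $|\mu|<1$ is imposed on them.

The corollary also answers the question of Etingof and Khesin.$^{9}$ For $GL(n)$ on a torus, $\pi_0\mathcal G=\mathbb Z^2$, and the automorphism group of a vector bundle is connected. Their symplectic leaves are therefore classified by the bundle together with the two winding numbers of the Wronskian.

For $PGL(n)$ and $A=0$, the osculating flag identifies $\mathcal G_A$ with the maps from the torus to $\mathbb{CP}^{n-1}$ with nowhere vanishing Wronskian. Since $\pi_0\mathcal G=(\mathbb Z/n)^2$, these maps fall into exactly $n^2$ homotopy classes.

## 4. The Effective Action from WZW Blocks

From now on $G$ is simply connected and $(\ ,\ )$ is an invariant symmetric form on $\mathfrak g$. The Ward identities of the effective action, generalizing Eq. (2.1), are

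$$\delta_\epsilon Z=\frac{\ell}{2\pi i}\Big(\int_X(\epsilon,\bar\partial T)\Big)Z,\qquad Z=\exp(-W). \tag{4.1}$$

Let $F_A=F_0+\bar\partial A$ be the curvature of the connection $(\nabla+A,\bar\partial)$. The chiral WZW Ward identity for a functional $\Psi$ on $\mathcal A$ is

$$d\Psi_A(\nabla_A\xi)=\frac{\ell}{2\pi i}\Big(\int_X(\xi,F_A)\Big)\Psi(A)\qquad\text{for all }\xi\in\Gamma({\rm ad}P). \tag{4.2}$$

For $A=f+T$ and $\xi=\xi_\epsilon$, the two integrals agree. First, $(\xi_\epsilon,\bar\partial T)=(\epsilon,\bar\partial T)$ because $[e,\mathfrak g]\perp\mathfrak g^e$. Second, $F_0$ is a constant multiple of $h$ times the area form. Pairing $\delta_\epsilon T$ with $e$ gives $(h,\xi_\epsilon)=-\nabla(e,\xi_\epsilon)$, so the $F_0$ term integrates to zero. Thus solutions of Eq. (4.2) restrict to solutions of Eq. (4.1).

An action need only be defined up to additive constants. I therefore allow *multiplicative functionals*: locally defined holomorphic functionals whose branches differ by nonzero constant factors. The symbol $\doteq$ denotes equality up to such factors.

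The basic example comes from the gauged WZW action

$$S(g,A)=\frac i{2\pi}\int_0^1dt\int_X(\dot g_tg_t^{-1},F_{g_t\cdot A}),\qquad g_0=1,\quad g_1=g. \tag{4.3}$$

I use its standard properties.$^{11,12}$ Changing the path changes $S$ by a constant, a period of the Wess–Zumino term. The function $\exp(\ell S)$ is multiplicative on $\mathcal G\times\mathcal A$, and modulo periods

$$S(g_1g_2,A)=S(g_1,g_2\cdot A)+S(g_2,A).$$

Integrating Eq. (4.2) gives

$$\Psi(g\cdot A)\doteq\exp(\ell S(g,A))\,\Psi(A). \tag{4.4}$$

**Theorem 2.** *Let $\ell\in\mathbb C$, and let $\mathcal U\subset\mathcal A$ be open and gauge invariant. Restriction is a bijection from the multiplicative solutions of Eq. (4.2) on $\mathcal U$ to those of Eq. (4.1) on $\mathcal U\cap\mathcal S$. It is also a linear isomorphism between the spaces of entire solutions on $\mathcal A$ and on $\mathcal S$.*

*Proof.* Call a holomorphic map $\sigma$ from an open subset of $\mathcal U$ to $\mathcal G$ a *gauge fixing* if $\sigma(A)\in\mathcal G_A$. One exists near each point $A_0$: apply Lemma 3 to $\{A_0\}$ and take $\sigma(A)=\exp(\Xi(\gamma_1\cdot A))\gamma_1$.

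Given a solution $Z$ of Eq. (4.1), define

$$\Psi_\sigma(A)=\exp\big(-\ell S(\sigma(A),A)\big)\,Z(\sigma(A)\cdot A). \tag{4.5}$$

By Eq. (4.4), any solution of Eq. (4.2) extending $Z$ agrees with $\Psi_\sigma$. This proves uniqueness.

For existence, let $g_t$ be a piecewise smooth path in $\mathcal G_A$. Its velocity $\dot g_tg_t^{-1}$ is of the form $\xi_\epsilon$. Equations (4.1) and (4.3) therefore give, with branches continued along the path,

$$\frac d{dt}\Big[\exp(-\ell S(g_t,A))\,Z(g_t\cdot A)\Big]=0. \tag{4.6}$$

Let $\sigma_0,\sigma_1$ be two gauge fixings near $A_0$. As $\mathcal G$ is connected, there is a smooth path $k_y$ from $1$ to $\sigma_1(A_0)\sigma_0(A_0)^{-1}$. For $A$ near $A_0$, the path

$$g_y(A)=\exp\Big(y\log\big(\sigma_1(A)\sigma_0(A)^{-1}k_1^{-1}\big)\Big)\,k_y\,\sigma_0(A),\qquad 0\le y\le1,$$

joins $\sigma_0(A)$ to $\sigma_1(A)$ in $\mathcal G$.

Apply Lemma 3 to $\{g_y(A_0)\cdot A_0\}$. Since $U_N$ is open and $J$ is compact, the same $N$ and $\gamma_t$ can be used in Eq. (3.8) for all $A$ near $A_0$. This gives piecewise smooth paths in $\mathcal G_A$ from $\sigma_0(A)$ to $\sigma_1(A)$, depending continuously on $A$. Branches can be chosen continuously on this family, so Eq. (4.6) gives $\Psi_{\sigma_0}\doteq\Psi_{\sigma_1}$. The functionals (4.5) thus define one multiplicative functional $\Psi$ on $\mathcal U$.

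For any $\xi$ and small $t$, the path $g_t=\sigma(\exp(t\xi)\cdot A)\exp(t\xi)$ lies in $\mathcal G_A$. By Eq. (4.6) and the composition law of $S$,

$$\exp\big(-\ell S(\exp(t\xi),A)\big)\,\Psi_\sigma(\exp(t\xi)\cdot A)$$

is independent of $t$. Differentiating at $t=0$ gives Eq. (4.2).

Each point of $\mathcal S$ lies in $U_N$ for large $N$, by Eq. (3.2). Near it one may use $\sigma=\exp\Xi$, which equals $1$ on $\mathcal S$. Hence $\Psi$ restricts to $Z$.

Finally, let $Z$ be entire. Since $\mathcal A$ is simply connected, $\Psi$ has a single valued branch. Since $\mathcal S$ is connected, this branch can be normalized to restrict exactly to $Z$. ∎

Now let $\mathfrak g$ be simple, with long roots of squared length two, and let $p\ge2$. Take for $\mathcal U$ the stable bundles whose automorphism group is the center of $G$. Their moduli space $\mathcal M$ is smooth of dimension $(p-1)\dim\mathfrak g$. Choose local holomorphic families $A_m$ of representatives. The general effective action is then

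$$\boxed{\,W[T]=\kappa_c\,S(g,A_m)+W_0(m),\qquad f+T=g\cdot A_m.\,} \tag{4.7}$$

Here $\exp(-W_0(m))=\Psi(A_m)$. It changes by Eq. (4.4) when the representatives are changed, and is otherwise an arbitrary multiplicative holomorphic function of $m$.

The two theorems make Eq. (4.7) a global formula. Every $m\in\mathcal M$ is reached by some source, and all sources over $m$ share the same $W_0$. On the sphere, with $\mathcal U$ the open orbit of the trivial bundle, $W_0$ is constant and one recovers the formula of Ref. 1.

If $\exp(-W)$ is required to have no singularities, only finitely many constants remain. It is known$^{12,13}$ that for integer $\ell\geq0$ the entire solutions of Eq. (4.2) are the level $\ell$ non-abelian theta functions, whose number is given by the Verlinde formula.

**Corollary 2.** *Let $\mathfrak g$ be simple. For every embedding and every genus, Eq. (4.1) has a nonzero entire solution if and only if $\ell=-\kappa_c$ is a non-negative integer. In that case the space of entire solutions has dimension*

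$$\sum_\lambda(\mathsf S_{0\lambda})^{2-2p}, \tag{4.8}$$

*where $\lambda$ runs over the integrable weights of level $\ell$ and $\mathsf S$ is the modular matrix.*

*Proof.* By Theorem 2 it suffices to exclude entire solutions of Eq. (4.2) for the other values of $\ell$. The periods of $S$ form the group $2\pi i\mathbb Z$. A nonzero entire $\Psi$ makes $\exp(\ell S)$ single valued by Eq. (4.4), so $\ell\in\mathbb Z$.

Suppose $\ell<0$, and let $\theta$ be a nonzero entire solution of level one. Then $\Psi\theta^{-\ell}$ has level zero, so it is a nonzero constant. Hence $\theta$ has no zeros and has a logarithm on $\mathcal A$. This would make $S$ single valued, a contradiction. ∎

The relation between coupling and central charge in Ref. 1 turns the integrality condition into

$$c=\tfrac12c_{\rm crit}+\frac{\tilde h\dim\mathfrak g}{\ell+\tilde h}+6y(\ell+\tilde h),\qquad\ell=0,1,2,\dots \tag{4.9}$$

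Here $c_{\rm crit}$ is the critical central charge, $\tilde h$ the dual Coxeter number and $y$ the index of the embedding. At $\ell=1$, pure gravity has $c=33$ and $2^p$ independent entire solutions, while $W_3$ gravity has $c=152$ and $3^p$.

For $sl(n)$ these solutions can be written without solving for $g$. Let $p\geq2$ and $\ell\geq1$. By strange duality,$^{14}$ the level $\ell$ theta functions are spanned by the determinant sections attached to bundles $\mathcal V$ on $\bar X$ of rank $\ell$ and degree $\ell(p-1)$. So, for any embedding, every entire solution is a finite sum

$$\exp(-W[T])=\sum_ac_a\det\big(\nabla_{\mathcal V_a}+f+T\big). \tag{4.10}$$

The operator acts in the defining representation tensored with $\mathcal V_a$. Its determinant is taken in the trivialization in which it obeys Eq. (4.2).

The correspondence between entire solutions also holds for extended supergravity. Let $\mathfrak g$ be a Lie superalgebra with an even invariant supersymmetric form and $sl(2)\subset\mathfrak g_{\bar0}$. For a finitely generated Grassmann algebra $\Lambda$, let $G_\Lambda$ be the simply connected group of $(\mathfrak g\otimes\Lambda)_{\bar0}$. An entire functional of the superfields is a family of holomorphic maps $\mathcal S_\Lambda\to\Lambda$, natural in $\Lambda$, with $\Lambda_{\bar0}$ linear differentials.

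Theorem 1 applies to $G_\Lambda$, since it did not assume semisimplicity. The periods of $S$ are still complex numbers, because $G_\Lambda$ deformation retracts onto the group of $\mathfrak g_{\bar0}$. The proof of Theorem 2 therefore gives a unique extension for each $\Lambda$. These extensions are natural and have $\Lambda_{\bar0}$ linear differentials by Eq. (4.4), because $(g,B)\mapsto g\cdot B$ is a surjective submersion $\mathcal G_\Lambda\times\mathcal S_\Lambda\to\mathcal A_\Lambda$ with the same two properties.

## 5. Conclusions

On a compact Riemann surface, the passage to DS gauge loses no information. The orbits of $W$ transformations are those of the connected gauge group, and the effective Ward identities have the same solutions as the WZW Ward identities. In particular, all the extended gravities obtained from one algebra $\mathfrak g$ have, at equal $\kappa_c$, canonically identified spaces of solutions, although their spin contents differ.

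Two questions remain. The Ward identities do not say which function $W_0$ in Eq. (4.7) belongs to a given conformal block of the matter theory. Finding it requires a definition of the integral over the $W$ moduli, including its contour. Also, the corrugations used here need complex fields and unrestricted Beltrami differentials. Under the restriction $|\mu|<1$, Eq. (3.10) already fails for pure gravity at $p\geq2$, where only non-elementary representations occur.$^{15}$ It would be interesting to find the corresponding restriction, and its image, for a general embedding.
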